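\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\lr}{\leftrightarrows}
\newcommand{\ov}{\overline}

\begin{document}

\title[Almost universal complemented disposition]{Every Banach space is $1$-complemented in a space of almost universal complemented disposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03, 46B04, 46B28, 46M40}

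\begin{abstract}
We prove that every Banach space is isometric to a $1$-complemented subspace of a space of almost universal complemented disposition (a.u.c.d.) with the same density character. Castillo and Moreno had stated this for spaces with separable dual. For separable $X$, the a.u.c.d.\ space is a renorming of the direct sum of $X$ and the Kadec space. We also correct the earlier theory. No a.u.c.d.\ space has a $1$-FDD, although FDD constants arbitrarily close to $1$ occur, and spaces of universal complemented disposition do not exist.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with Banach spaces in which an embedding of a finite dimensional space and a projection onto its range can always be extended together. We begin by recalling where this property comes from.

Gurariy \cite{gur} built a separable space of almost universal disposition: isometric embeddings of finite dimensional spaces into it extend, almost isometrically, to finite dimensional superspaces. Spaces of this kind can be produced by iterating push-outs \cite{accgm} or as Fra\"iss\'e limits \cite{kub}. On the complemented side, Kadec \cite{kad} found a separable space with the Bounded Approximation Property (BAP) in which all separable spaces with the BAP embed complementably. It is isomorphic to the universal spaces of Pe\l czy\'nski \cite{pel1,pel2} and of Pe\l czy\'nski and Wojtaszczyk \cite{pw}. Garbuli\'nska \cite{gar} obtained an isometric version of it as a Fra\"iss\'e limit. Her space, which we denote by $\K$ and call the Kadec space, has a monotone finite dimensional decomposition ($1$-FDD) and contains a $1$-complemented isometric copy of every space with a $1$-FDD. Among such spaces it is characterized by an extension property, called (E) in \cite{gar}, which asks for no compatibility between the projections.

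Castillo and Moreno \cite{cm} added that compatibility and called the resulting property \emph{almost universal complemented disposition} (a.u.c.d.). Their existence theorem \cite[Theorem 4.1]{cm} states that a Banach space with separable dual is $1$-complemented in a separable a.u.c.d.\ space. The hypothesis on the dual is there to make the set of projections to be extended norm separable. We remove it, together with separability.

\begin{main}
Every Banach space $X$ is isometric to a $1$-complemented subspace of an a.u.c.d.\ space of density character $\max\{\dens X,\aleph_0\}$.
\end{main}

The definition needs some care. Two formulations are given in \cite{cm} and asserted to be equivalent. In the first, the extended projection is contractive and commutes exactly with the given one. We show that no Banach space satisfies it. In the second, the extended projection may have norm $1+\e$. This is the definition adopted in the sequel \cite{ccm} by Cabello S\'anchez, Castillo and Moreno, and it is the one we use. Under this definition the spaces with a $1$-FDD proposed in \cite{cm}, and in the case $p=1$ of \cite{ccm}, turn out not to be a.u.c.d. Thus the Main Theorem needs a new construction even for $X=\R$, and as far as we know it provides the first valid examples. Garbuli\'nska's results on property (E) are not affected. In more detail, we prove the following.
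\begin{itemize}
\item No a.u.c.d.\ space has a $1$-FDD (Theorem \ref{noskel}). There are no spaces of universal complemented disposition (Proposition \ref{empty}).
\item The first obstruction is specific to separable spaces: there are nonseparable a.u.c.d.\ spaces in which a directed family of finite dimensional $1$-complemented subspaces has dense union (Theorem \ref{nonsep}).
\item For separable $X$, the space $X\oplus\K$ has an equivalent a.u.c.d.\ norm that extends the norm of $X$ and makes the projection onto $X$ contractive. All its $1$-complemented subspaces of finite dimension at least two lie in $X$ (Theorem \ref{sep}).
\item For each $\eta>0$, the Kadec space has continuum many non-isometric a.u.c.d.\ renormings with an FDD of constant at most $1+\eta$ (Corollary \ref{many}). So Theorem \ref{noskel} is sharp.
\end{itemize}

The nonseparable case modifies the $\omega_1$-step push-out iteration of \cite{accgm,cm} so that norm preserving extensions of functionals are unique at each step, a property studied by Phelps \cite{phe}. In the separable case, Theorem \ref{noskel} forces one to have few $1$-complemented finite dimensional subspaces. Lines are always $1$-complemented, and we take care of all of them by means of an infinite injective tensor product. The remaining unwanted subspaces are removed by a renorming. The idea of that renorming comes from Read \cite{read}, Rmoutil \cite{rmo}, and Kadets, L\'opez, Mart\'in and Werner \cite{klmw}, who add a rapidly converging series of seminorms to a norm in order to destroy linear relations between norm attaining functionals. Our terms are vector valued, so as to respect the tensor structure, and carry variable exponents, as in Nakano spaces.

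\section{Almost universal complemented disposition}

Banach spaces are real, and $B_E$ is the closed unit ball of $E$. Numbered references to \cite{cm} are to its arXiv version. Three auxiliary constructions, which are independent of the rest of the paper, are deferred to the Appendix.

A \emph{pair} $(u,\ov u):A\lr B$ consists of operators $u:A\to B$ and $\ov u:B\to A$ with $\ov uu=1_A$. It is a \emph{double arrow} if both are contractions. An \emph{extension problem} in $E$ consists of two double arrows $(i,\ov i):F\lr G$ and $(j,\ov j):F\lr E$, where $G$ is finite dimensional.

\begin{definition}\label{def}
A Banach space $E$ is of \emph{almost universal complemented disposition} if, for every extension problem in $E$ and every $\e>0$, there is a pair $(J,\ov J):G\lr E$ with
\[
Ji=j,\qquad \ov i\,\ov J=\ov j,\qquad \|J\|,\|\ov J\|\le 1+\e .
\]
\end{definition}

This is the definition in \cite[Section 3]{ccm}. By a \emph{$\delta$-solution} of an extension problem we mean operators $J:G\to E$ and $\ov J:E\to G$ of norm at most $1+\delta$ such that
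\[
\|\ov JJ-1_G\|\le\delta,\qquad \|Ji-j\|\le\delta,\qquad \|\ov i\,\ov J-\ov j\|\le\delta .
\]
By Lemma \ref{correct}, $E$ is a.u.c.d.\ exactly when every extension problem has a $\delta$-solution for every $\delta>0$. This is condition i) of \cite[Lemma 9.5]{cm}. Condition ii) of that lemma, which is the wording of \cite[Definition 2.1]{cm}, demands in addition that $\|\ov J\|\le1$ and $\ov i\,\ov J=\ov j$. Universal complemented disposition \cite[Definition 6.1]{cm} is Definition \ref{def} with $\e=0$. Neither of these two conditions can be met.

\begin{proposition}\label{empty}
Every Banach space $E$ has an extension problem for which there are no operators $J,\ov J$ with $\|\ov J\|\le1$, $\ov i\,\ov J=\ov j$ and $\|\ov JJ-1_G\|<1$. In particular, there are no spaces of universal complemented disposition.
\end{proposition}

\begin{proof}
If $E=0$, take $F=0$ and $G=\R$. Otherwise fix a unit vector $x$. The set $\{x^*\in B_{E^*}:x^*(x)=1\}$ is a nonempty weak* compact face of $B_{E^*}$, so it contains an extreme point $x^*$ of $B_{E^*}$. Consider the problem
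\begin{equation}\label{l1}
F=\R,\quad G=\ell_1^2,\quad i(s)=(s,0),\quad \ov i(s,t)=s,\quad j(s)=sx,\quad \ov j=x^*.
\end{equation}
If $\ov i\,\ov J=\ov j$, then $\ov J=(x^*,y^*)$ for some $y^*\in E^*$, and $\|\ov J\|=\max\|x^*\pm y^*\|$. Hence $\|\ov J\|\le1$ forces $y^*=0$, and $\ov JJ$ is not invertible.
\end{proof}

We call $E$ a \emph{$\pi_1$-space} if it has an upward directed family of finite dimensional $1$-complemented subspaces with dense union. When $E$ is separable, the family can be replaced by an increasing sequence, called a \emph{skeleton} in \cite{cm}. Having a skeleton is equivalent to having a $1$-FDD \cite[Lemma 9.8]{cm}.

\begin{theorem}\label{noskel}
No a.u.c.d.\ space has a $1$-FDD.
\end{theorem}

\begin{proof}
Suppose that $E$ is a.u.c.d., hence nonzero, and has a skeleton $(E_n)$. Let $D\subset\bigcup_nE_n$ be a countable dense subset of $B_E$. For $z\in D$ and $m\in\N$, let $O(z,m)$ be the set of those $x^*\in B_{E^*}$ for which there are $u,v\in E$ with
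\[
z\in[u,-v],\qquad \|u\|,\|v\|\le 1+\tfrac1m,\qquad x^*(u),x^*(v)>1-\tfrac1m,
\]
where $[u,-v]$ is the segment joining $u$ and $-v$. This set is weak* open in $B_{E^*}$.

To see that it is dense, fix $x_0^*\in B_{E^*}$ and take $n\ge m$ with $z\in E_n$. Put $G=E_n\oplus_\infty\R$, $i(f)=(f,x_0^*(f))$ and $\ov i(f,t)=f$. There is a pair $(J,\ov J):G\lr E$ with $\|J\|,\|\ov J\|\le1+1/n$ such that $Ji$ is the inclusion of $E_n$. Let $x_n^*$ be $n/(n+1)$ times the last coordinate of $\ov J$. Then $x_n^*\in B_{E^*}$, and the vectors $u=J(z,1)$, $v=J(-z,1)$ show that $x_n^*\in O(z,m)$, because $z=J(z,x_0^*(z))$. On $E_n$ we have $x_n^*=\frac n{n+1}x_0^*$, so $x_n^*\to x_0^*$ weak*.

By Baire's theorem some $x^*$ lies in all the sets $O(z,m)$. Clearly $\|x^*\|=1$. Moreover,
\begin{equation}\label{strong}
\max\|x^*\pm y^*\|\le1+\e\quad\Longrightarrow\quad\|y^*\|\le\e .
\end{equation}
Indeed, if $u,v$ witness that $x^*\in O(z,m)$, then $|y^*(u)|$ and $|y^*(v)|$ are at most $(1+\e)(1+1/m)-(1-1/m)$, and therefore so is $|y^*(z)|$. Now let $m\to\infty$.

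The Bishop--Phelps theorem \cite{bp} gives a norm attaining functional $w^*$ of norm one with $\|w^*-x^*\|\le1/4$. Apply Definition \ref{def} with $\e=1/4$ to the problem \eqref{l1} for $w^*$ and a unit vector at which it takes the value $1$. We get $\ov J=(w^*,y^*)$ with $\|w^*\pm y^*\|\le5/4$ and $y^*(J(0,1))=1$. Thus $\|y^*\|\ge4/5$ and $\|x^*\pm y^*\|\le3/2$, which contradicts \eqref{strong}.
\end{proof}

In particular, neither $\K$ nor the space $\mathscr K(\R)$ of \cite{cm} is a.u.c.d., and the results of \cite{cm} about a.u.c.d.\ spaces with a skeleton are vacuous. The difficulty in the proofs of \cite[Theorem 4.1 and Lemma 9.5]{cm} lies in taking an ultrafilter limit of operators $\ov J_n:E\to G$. On $E$ this is just a pointwise limit, and it need not be close to a left inverse of any embedding of $G$ into $E$.

The problems \eqref{l1} also show that the dual of an a.u.c.d.\ space is locally almost square. Almost square duals were first constructed, by a different method, in \cite{aht}.

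\section{Construction of nonseparable spaces}

We use the superspace $S(X)$ of Lemma \ref{push}. It comes with a contractive projection $Q_X$ onto $X$. It solves those extension problems in $X$ whose projection is extended to $S(X)$ by means of $Q_X$, and this is the only way of extending the projection without increasing its norm.

\begin{theorem}\label{nonsep}
Every Banach space $X$ is a $1$-complemented subspace of an a.u.c.d.\ space $E$ with $\dens E=\max\{\dens X,\aleph_1\}$. If $X$ is a $\pi_1$-space, then $E$ can be chosen to be a $\pi_1$-space.
\end{theorem}

\begin{proof}
Put $E_0=X$ and $E_{\alpha+1}=S(E_\alpha)$, and let $E_\alpha$ be the completion of $\bigcup_{\beta<\alpha}E_\beta$ when $\alpha<\omega_1$ is a limit ordinal. The chain is strictly increasing. Its union $E$ is complete and has the stated density character. Composing the projections $Q_{E_\alpha}$, and extending by continuity at limit stages, we obtain contractive projections $Q_\alpha$ of $E$ onto $E_\alpha$ with $Q_\alpha Q_\beta=Q_{\min\{\alpha,\beta\}}$.

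Given an extension problem in $E$, choose $\alpha$ with $j(F)\subset E_\alpha$. Let $f^*\in F^*$ and $\varphi=f^*\ov j$. Since $\varphi j=f^*$, we have $\|\varphi|_{E_\beta}\|=\|f^*\|$ for every $\beta\ge\alpha$. Lemma \ref{push}(2) gives $\varphi Q_{\beta+1}=\varphi Q_\beta$ for these $\beta$. By transfinite induction $\varphi=\varphi Q_\alpha$ on every $E_\beta$, and so $\ov j=\ov jQ_\alpha$. Lemma \ref{push}(3) now provides a $\delta$-solution $(J,\ov J)$ in $E_{\alpha+1}$ for $(j,\ov j|_{E_{\alpha+1}})$, and $(J,\ov JQ_{\alpha+1})$ is a $\delta$-solution in $E$.

For the last assertion, enlarge the directed family by Lemma \ref{push}(4) at successor stages, and take unions at limit stages and at the end.
\end{proof}

\section{Construction of separable spaces}

The next result and Theorem \ref{nonsep} together prove the Main Theorem.

\begin{theorem}\label{sep}
Let $X$ be a separable Banach space and let $\eta>0$. There are a separable a.u.c.d.\ space $E$ containing $X$ isometrically and a contractive projection $Q$ of $E$ onto $X$ such that:
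\begin{enumerate}
\item[(a)] $\ker Q$ is isomorphic to $\K$;
\item[(b)] every $1$-complemented subspace $F\subset E$ with $2\le\dim F<\infty$ is contained in $X$;
\item[(c)] if $X$ has a $1$-FDD, then $E$ has an FDD whose partial sum projections have norm at most $1+\eta$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. Besides $S(X)$, it uses the infinite tensor products $\T(Z)$ and $W=\T(\R)$ of Section \ref{tensor}, together with the notation $(D_k,d_k,d_k^*)$, $b_k$, $T^{(k)}$, $P_k$, $\Pi$, $\one$, $a_{[n]}$ introduced there.

\subsection{The underlying space}
Let $S=S(X)$, with its finite dimensional subspaces $H_m$ indexed by $m\in\N$. Choose a separable $\pi_1$-space $\Lambda$ and an operator $q:\Lambda\to S$ that maps the open unit ball onto the open unit ball. If $X$ has a $1$-FDD, we arrange by Lemma \ref{push}(4) that $S$ is a $\pi_1$-space, and take $\Lambda=S$ and $q=1_S$. Otherwise we take $\Lambda=\ell_1$. Put
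\[
Z=\Lambda\oplus_\infty\K\oplus_\infty c_0,\qquad U=\T(Z),\qquad L=\ker q\subset Z,\qquad E=U/L .
\]
Let $\sigma:U\to E$ be the quotient map. We write $\|\cdot\|_0$ for the norm of $U$ and for the quotient norm of $E$. The final norm will be an equivalent one.

The operators $P_k$ and $\Pi$ fix $L$ pointwise, so they induce contractive projections on $E$, which we denote by the same symbols. On $E$ we still have $P_k\to1$ pointwise and, by Lemma \ref{tens}(2),
\begin{equation}\label{flat}
\|P_kz+b_k(1-P_k)z'\|_0\le\max\{\|z\|_0,\|z'\|_0\}\qquad(z,z'\in E).
\end{equation}
The range of $\Pi$ in $E$ is $Z/L=S\oplus_\infty\K\oplus_\infty c_0$. Let $R:E\to S$ be $\Pi$ followed by the first coordinate projection, and let $Q=Q_XR$. Both are $\|\cdot\|_0$-contractive, and
\begin{equation}\label{kernel}
\ker Q=\ker Q_X\oplus\K\oplus c_0\oplus\ker\Pi .
\end{equation}

The space $U$ has a $1$-FDD by Lemma \ref{tens}(4). The last summand in \eqref{kernel} is isomorphic to the kernel of $\Pi$ in $U$, so it has the BAP. The first summand has the FDD $(H_m)$ by Lemma \ref{push}(1). Thus $\ker Q$ is a separable space with the BAP that contains $\K$ complementably. By Pe\l czy\'nski's decomposition method \cite[Lemma 9.1]{cm} it is isomorphic to $\K$. This proves (a).

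Let $(e_n)$ be the unit vector basis of the summand $c_0$, and let $e_n^*(z)$ be the $n$-th coordinate of the $c_0$-component of $\Pi z$. By Lemma \ref{tens}(4),
\[
(E,\|\cdot\|_0)=\bigl(\T(\Lambda\oplus_\infty\K)/L\bigr)\oplus_\infty c_0(W),
\]
where $e_n$ is the vector $\one$ placed in the $n$-th copy of $W$. Consequently, for every $z\ne0$ and all sufficiently large $n$,
\begin{equation}\label{c0}
\|z+te_n\|_0=\|z\|_0\qquad\text{whenever }|t|\le\|z\|_0/2 .
\end{equation}

\subsection{The norm}
We need a countable set $\mathcal V$ of $\|\cdot\|_0$-contractive functionals on $E$ such that $\bigcap_{v\in\mathcal V}\ker v=X$ and each $v\in\mathcal V$ vanishes on $H_m$ and $e_m$ for all large $m$. To get it, let $V_l$ be the operator on $E$ which is zero on $X$ and on $H_m,e_m$ for $m>l$, and which is the identity on $\K$, on $\ker\Pi$, and on $H_m,e_m$ for $m\le l$. Then $V_l\to1-Q$ pointwise. We can take for $\mathcal V$ small positive multiples of the functionals $\psi V_l$, where $l\in\N$ and $\psi$ runs through a countable total subset of $E^*$.

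Choose a sequence $(v_n,p_n)_{n\ge1}$ in $(\mathcal V\cup\{0\})\times\{2,3,\dots\}$ such that:
\begin{itemize}
\item every element of $\mathcal V\times\{2,3,\dots\}$ occurs infinitely often;
\item $p_n\le n+1$, and $v_n$ vanishes on $H_m$ and $e_m$ for all $m\ge n$.
\end{itemize}
This is possible because we may insert the term $(0,2)$ as often as needed. Let $a_n=(v_n+e_n^*)/2$. The contraction $(a_n\sigma)_{[n]}:U\to W$ sends $u\in Z$ to $a_n(\sigma u)\one$. Hence it vanishes on $L$ and induces a contraction $A_n:(E,\|\cdot\|_0)\to W$. We have
\begin{equation}\label{Avanish}
A_n|_X=0,\quad A_n|_{H_m}=0\ \ (m\ge n),\quad A_ne_m=0\ \ (m>n),\quad A_ne_n=\tfrac12\one .
\end{equation}
Since $e_n^*(z)\to0$, Lemma \ref{tens}(3) gives
\begin{equation}\label{Alimit}
\bigl\|A_nz-\tfrac12v_n(z)\one\bigr\|\longrightarrow0\qquad(z\in E).
\end{equation}

Set $r_n=\eta2^{-n^2}$ and $\rho_k=\sum_{n\ge k}r_n$, so that $\rho_1\le\eta$. Define
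\[
M(z)=\|z\|_0+\sum_{n=1}^\infty r_n\|A_nz\|^{p_n}\qquad(z\in E).
\]
The series converges uniformly on bounded sets, so $M$ is an even continuous convex function. From now on $E$ carries the norm $\|\cdot\|$ whose closed unit ball is $\{M\le1\}$. By convexity, $M(z)\le1+s$ implies $\|z\|\le1+s$ for $s\ge0$. Therefore
\begin{equation}\label{equiv}
\|z\|_0\le\|z\|\le(1+\eta)\|z\|_0 ,
\end{equation}
and, by \eqref{Avanish},
\begin{equation}\label{near}
\|z\|=\|z\|_0\ \ (z\in X),\qquad \|z\|\le(1+\rho_m)\|z\|_0\ \ (z\in X+H_m).
\end{equation}
It follows that $E$ contains $X$ isometrically and that $Q$ is contractive. If $X$ has a $1$-FDD, then $L=0$ and $(E,\|\cdot\|_0)=U$, so (c) follows from \eqref{equiv}.

\subsection{Extensions from lines}

\begin{lemma}\label{lines}
Every extension problem in $E$ with $\dim F=1$ has a $\delta$-solution for every $\delta>0$.
\end{lemma}

\begin{proof}
On $U$ put $\widetilde M(u)=\|u\|_0+\sum_nr_n\|A_n\sigma u\|^{p_n}$, and let $N$ be the norm with unit ball $\{\widetilde M\le1\}$. Since $M(z)=\inf\{\widetilde M(u):\sigma u=z\}$, the norm of $E$ is the quotient norm of $N$.

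Let $T$ be a contraction on $D_k$ and let $\widetilde M(u)\le1$. Then $\|T^{(k)}u\|_0\le\|u\|_0\le1$. For $n<k$, Lemma \ref{tens}(3) gives
\[
\|A_n\sigma T^{(k)}u\|=\|T^{(k)}A_n\sigma u\|\le\|A_n\sigma u\|.
\]
For $n\ge k$ we have $\|A_n\sigma T^{(k)}u\|\le1$. Hence $\widetilde M(T^{(k)}u)\le1+\rho_k$. By homogeneity,
\begin{equation}\label{module}
N(T^{(k)}u)\le(1+\rho_k)\|T\|N(u)
\end{equation}
for every operator $T$ on $D_k$ and every $u\in U$.

The problem is given by a pointed space $(G,g,g^*)$ and by $x\in E$, $x^*\in E^*$ with $\|x\|=\|x^*\|=x^*(x)=1$. Fix $\theta>1$ and choose $u\in U$ with $\sigma u=x$ and $N(u)\le\theta$. For $\psi\in D_k^*$ and $h\in D_k$, let $T_{\psi,h}$ be the operator $y\mapsto\psi(y)h$ on $D_k$. Define $J_k:D_k\to E$ and $\ov J_k:E\to D_k$ by
\[
J_kh=\sigma T_{d_k^*,h}^{(k)}u,\qquad
\psi(\ov J_k\sigma w)=x^*\bigl(\sigma T_{\psi,d_k}^{(k)}w\bigr)\quad(w\in U,\ \psi\in D_k^*).
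\]
The second formula is unambiguous, since $T_{\psi,d_k}^{(k)}w=\psi(d_k)w\in L$ for $w\in L$. By \eqref{module}, $\|J_k\|\le\theta(1+\rho_k)$ and $\|\ov J_k\|\le1+\rho_k$. From $T_{\psi,d_k}T_{d_k^*,h}=\psi(h)T_{d_k^*,d_k}$ and the definitions we get
\begin{equation}\label{three}
\ov J_kJ_k=x^*(P_kx)\,1_{D_k},\qquad J_kd_k=P_kx,\qquad d_k^*\ov J_k=x^*P_k .
\end{equation}

Take an infinite set $I\subset\N$ and an isomorphism $\Theta$ for $(G,g,g^*)$ and $\theta$, as in Lemma \ref{pointed}. The dual form of \eqref{flat} is
\[
\|x^*P_k\|_0+b_k\|x^*-x^*P_k\|_0\le\|x^*\|_0 .
\]
Since $P_k\to1$ pointwise, $\|x^*P_k\|_0\to\|x^*\|_0$. As $b_k$ is constant on $I$, it follows that $x^*P_k\to x^*$ \emph{in norm} along $I$. Also $P_kx\to x$. In view of \eqref{three}, $(J_k\Theta,\Theta^{-1}\ov J_k)$ is a $\delta$-solution when $\theta$ is close to $1$ and $k\in I$ is large.
\end{proof}

\subsection{The other $1$-complemented subspaces}

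\begin{lemma}\label{derivative}
Let $f\in E$ and $\varphi\in E^*$ satisfy $\|f\|=\|\varphi\|=\varphi(f)=1$. There is $\lambda>0$ such that, for every $v\in\mathcal V$ with $v(f)>0$ and every integer $p\ge2$,
\[
\frac{\lambda\varphi(e_n)}{r_n}\longrightarrow p\,2^{-p}v(f)^{p-1}
\]
as $n\to\infty$ through the indices with $(v_n,p_n)=(v,p)$.
\end{lemma}

\begin{proof}
We have $M(f)=1$ and $M\ge1$ on $f+\ker\varphi$. So the directional derivative of $M$ at $f$, which is sublinear, is nonnegative on $\ker\varphi$. By the Hahn--Banach theorem it dominates a linear functional vanishing on $\ker\varphi$. In other words, there is $\lambda\in\R$ with
\[
\lambda\varphi(z)\le M(f+z)-M(f)\qquad(z\in E).
\]
Taking $z=-f$ shows that $\lambda\ge1$.

Let $|t|\le\|f\|_0/2$ and let $n$ be large, with $(v_n,p_n)=(v,p)$. By \eqref{c0} and \eqref{Avanish}, passing from $f$ to $f+te_n$ changes neither the term $\|\cdot\|_0$ of $M$ nor the terms of index less than $n$. Since $\|f+te_n\|_0\le2$, we obtain
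\[
t\lambda\varphi(e_n)\le r_n\Bigl(\bigl\|A_nf+\tfrac t2\one\bigr\|^p-\|A_nf\|^p\Bigr)+\sum_{m>n}2^{m+1}r_m .
\]
The last sum is $o(r_n)$. Thus \eqref{Alimit} gives, along the indices under consideration,
\[
\limsup_n\ t\,\frac{\lambda\varphi(e_n)}{r_n}\le2^{-p}\bigl(|v(f)+t|^p-|v(f)|^p\bigr).
\]
Divide by $t$ and let $t\to0$ from each side.
\end{proof}

We can now prove (b). Let $\pi:E\to F$ be a contractive projection, where $2\le d=\dim F<\infty$, and suppose that $F\not\subset X$. Some $v\in\mathcal V$ does not vanish on $F$. The unit sphere of $F$ is connected and symmetric, so it contains vectors $f_0,\dots,f_d$ for which the numbers $t_l=v(f_l)$ are positive and distinct. Choose $f_l^*\in F^*$ of norm one with $f_l^*(f_l)=1$. Put $\varphi_l=f_l^*\pi$, and let $\lambda_l>0$ be given by Lemma \ref{derivative} for $f_l$ and $\varphi_l$. These $d+1$ functionals lie in a space of dimension $d$, so there is a nontrivial relation $\sum_l\beta_l\lambda_l\varphi_l=0$. Evaluating it at $e_n/r_n$ and applying Lemma \ref{derivative}, we find
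\[
\sum_{l=0}^d\beta_lt_l^{p-1}=0\qquad(p=2,\dots,d+2).
\]
The Vandermonde determinant forces all $\beta_l$ to be zero, a contradiction.

\begin{lemma}\label{smooth}
If $x\in X$ and $\varphi\in E^*$ satisfy $\|x\|=\|\varphi\|=\varphi(x)=1$, then $\varphi=\varphi Q$.
\end{lemma}

\begin{proof}
By \eqref{kernel} and Lemma \ref{tens}(1), the subspaces $H_m$, $\K$, $c_0$ and $(1-P_k)(E)$ span a dense subspace of $\ker Q$. Let $z$ belong to one of them. Then $\|x+tz\|_0\le1$ for all small $|t|$. This follows from Lemma \ref{push}(2) for $H_m$, from the $\ell_\infty$-sum for $\K$ and $c_0$, and from \eqref{flat} for $(1-P_k)(E)$. Since $A_nx=0$ and $p_n\ge2$ for all $n$, we get $M(x+tz)\le1+\eta t^2\|z\|_0^2$ for small $|t|$. Hence
\[
1+t\varphi(z)\le\|x+tz\|\le1+\eta t^2\|z\|_0^2,
\]
and $\varphi(z)=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{sep}]
It remains to show that $E$ is a.u.c.d. By Lemmas \ref{correct} and \ref{lines}, it suffices to find approximate solutions of the extension problems with $\dim F\ne1$. For such a problem, $j(F)\subset X$ by (b). If $f^*\in F^*$ has norm one, then $f^*\ov j$ has norm one and attains it on $j(F)$. So $\ov j=\ov jQ$ by Lemma \ref{smooth}.

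Fix $\delta>0$ and apply Lemma \ref{push}(3) to $(j,\ov j|_X)$. For arbitrarily large $m$ we obtain a $\delta$-solution $(J,\ov J)$ in $(S,\|\cdot\|_0)$ of the problem given by $(i,\ov i)$ and $(j,\ov j|_S)$, with $J(G)\subset X+H_m$. Regard $J$ and $\ov JR$ as operators into and from $(E,\|\cdot\|)$. By \eqref{equiv} and \eqref{near},
\[
\|J\|\le(1+\rho_m)(1+\delta),\qquad\|\ov JR\|\le1+\delta,\qquad\|Ji-j\|\le(1+\rho_m)\delta .
\]
Also $(\ov JR)J=\ov JJ$, and $\ov i\,\ov JR-\ov j=(\ov i\,\ov J-\ov j|_S)R$ has norm at most $\delta$. Thus $(J,\ov JR)$ is a $2\delta$-solution in $E$ when $m$ is large.
\end{proof}

\section{Uniqueness and universality}

Although $\K$ is not a.u.c.d., its isomorphic structure is no obstacle to the property.

\begin{corollary}
Every separable Banach space containing a complemented copy of $\K$ has an equivalent a.u.c.d.\ norm.
\end{corollary}

\begin{proof}
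Since $\K\simeq\K\oplus\K$, such a space $X$ is isomorphic to $X\oplus\K$. Apply Theorem \ref{sep}(a).
\end{proof}

Isometric uniqueness fails as soon as the FDD constant is allowed to exceed $1$, and universality may hold or fail.

\begin{corollary}\label{many}
Let $\eta>0$. There are continuum many pairwise non-isometric a.u.c.d.\ spaces that are isomorphic to $\K$ and have an FDD of constant at most $1+\eta$. One of them contains a $1$-complemented isometric copy of every space with a $1$-FDD. Another has no $1$-complemented subspace of finite dimension at least two.
\end{corollary}

\begin{proof}
Apply Theorem \ref{sep} to $X=\ell_p^2$ for $2\le p<\infty$, to $X=\K$ and to $X=0$. In each case $X\oplus\K\simeq\K$. When $X=\ell_p^2$, part (b) says that $X$ is the only two dimensional $1$-complemented subspace of $E$, so the isometry class of $E$ determines $p$. The other two choices give the last two assertions.
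\end{proof}

With Definition \ref{def}, the last example answers Problems (2) and (3) of \cite[Section 8]{cm} in the negative. They ask whether a.u.c.d.\ spaces must contain $1$-complemented isometric copies of all finite dimensional spaces and, in the separable case, of all spaces with a $1$-FDD. Problems (4) and (5), on separable and on non-isomorphic spaces of universal complemented disposition, have negative answers by Proposition \ref{empty}.

\section{Open ends}

We have not decided the following questions.
\begin{enumerate}
\item Which separable Banach spaces have an equivalent a.u.c.d.\ norm?
\item Is there a separable space with the stable form of the property, in which $(j,\ov j)$ is allowed to be any pair of norm at most $1+\delta$, for some $\delta>0$ depending on $(i,\ov i)$ and $\e$?
\item Does the Main Theorem have a counterpart for $p$-Banach spaces with $0<p<1$?
\end{enumerate}

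\section{Appendix: Basic constructions}

\subsection{Correction of approximate solutions}

\begin{lemma}\label{correct}
If an extension problem has a $\delta$-solution for every $\delta>0$, then for every $\e>0$ it is solved by a pair as in Definition \ref{def}.
\end{lemma}

\begin{proof}
Given a $\delta$-solution $(J,\ov J)$ with $\delta$ small, put
\[
J_1=J+(j-Ji)\ov i,\qquad \ov J_1=\ov J+i(\ov j-\ov i\,\ov J),\qquad \ov J_2=\ov J_1+(i-\ov J_1j)\ov j .
\]
Then $J_1i=j$, $\ov i\,\ov J_1=\ov i\,\ov J_2=\ov j$ and $\ov J_2j=i$. The first two corrections have norm at most $\delta$. The third has norm $O(\delta)$, because $i-\ov J_1j=(1-\ov J_1J_1)i$. So $B=\ov J_2J_1$ satisfies $\|B-1\|=O(\delta)$ and $Bi=i$. The pair $(J_1B^{-1},\ov J_2)$ satisfies the required identities, and its norms are at most $1+O(\delta)$.
\end{proof}

\subsection{Flattened push-outs}

\begin{lemma}\label{push}
Every Banach space $X$ is a proper subspace of a Banach space $S(X)$ of density character at most $\kappa=\max\{\dens X,\aleph_0\}$, which has a contractive projection $Q_X$ onto $X$ and finite dimensional subspaces $H_\gamma$, $\gamma\in\Gamma$, with $|\Gamma|=\kappa$, satisfying the following.
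\begin{enumerate}
\item The sum of the $H_\gamma$ is direct and dense in $\ker Q_X$. For every $A\subset\Gamma$ there is a contractive projection that fixes $X$ and the $H_\gamma$ with $\gamma\in A$, and annihilates the other $H_\gamma$.
\item For every $\gamma$ there is $c>0$ with $B_X+cB_{H_\gamma}\subset B_{S(X)}$. Consequently, if $\varphi\in S(X)^*$ and $\|\varphi|_X\|=\|\varphi\|$, then $\varphi=\varphi Q_X$.
\item Let $(i,\ov i),(j,\ov j)$ be an extension problem in $X$ and let $\delta>0$. For infinitely many $\gamma$, the problem $(i,\ov i),(j,\ov jQ_X)$ has a $\delta$-solution in $S(X)$ with $J(G)\subset X+H_\gamma$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(4)] If a directed family $\mathcal Y$ witnesses that $X$ is a $\pi_1$-space, then $S(X)$ can be chosen to be a $\pi_1$-space, witnessed by a family containing $\mathcal Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
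A \emph{datum} consists of a norm $\nu$ on some $\R^m\times\R^n$, with $m,n\ge0$, and a linear map $j:\R^m\to X$, such that
\[
\|jf\|\le\nu(f,0)\le\nu(f,h)\qquad(f\in\R^m,\ h\in\R^n).
\]
For fixed $m,n$ the data form a metric space of density character at most $\kappa$, under uniform convergence on the Euclidean unit balls. Take a dense subset of size at most $\kappa$ for each $m,n$, and combine each of its elements with each of the numbers $1,\frac12,\frac13,\dots$. This gives a family $(\nu_\gamma,j_\gamma,c_\gamma)_{\gamma\in\Gamma}$ such that every datum is the limit of $(\nu_\gamma,j_\gamma)$ along a sequence of indices on which $c_\gamma\to0$. Write $G_\gamma=F_\gamma\oplus H_\gamma$ for the corresponding product, normed by $\nu_\gamma$.

On the algebraic direct sum $X\oplus\bigoplus_\gamma H_\gamma$, let $Q_X$ and $\pi_\gamma$ be the coordinate projections, and put $J_\gamma(f,h)=j_\gamma f+h$. Let $C$ be the convex hull of all the sets
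\begin{equation}\label{gen}
B_X+c_\gamma B_{(H_\gamma,\nu_\gamma)}\qquad\text{and}\qquad J_\gamma(B_{G_\gamma}).
\end{equation}
The sets of the second kind, together with $B_X$, would give the usual push-out. The set $C$ is symmetric and absorbing, $Q_X(C)=B_X\subset C$, and $\nu_\gamma(0,\pi_\gamma z)\le2$ for $z\in C$. So the Minkowski functional of $C$ is a norm extending that of $X$. We let $S(X)$ be the completion.

The operator $Q_X+\sum_{\gamma\in A}\pi_\gamma$ maps each set in \eqref{gen} into itself or into $B_X$, which proves (1). The first part of (2) is built into \eqref{gen}. It gives $\|\varphi|_X\|+c\|\varphi|_{H_\gamma}\|\le\|\varphi\|$, and the second part follows.

For (3), identify $G$ with $(\R^m\times\R^n,\nu)$ so that $i(f)=(f,0)$ and $\ov i(f,h)=f$. Then $(\nu,j)$ is a datum. Given $\theta>1$, infinitely many $\gamma$ satisfy
\[
\theta^{-1}\nu\le\nu_\gamma\le\theta\nu,\qquad\|j_\gamma f-jf\|\le(\theta-1)\nu(f,0),\qquad c_\gamma\le\theta-1 .
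\]
For such $\gamma$ put $J=J_\gamma$ and $\ov Jz=(\ov jQ_Xz,\pi_\gamma z)$. Then $\|J\|\le\theta$, $\|Ji-j\|\le\theta-1$ and $\ov i\,\ov J=\ov jQ_X$. Also
\[
\ov JJ(f,h)=(f,h)+(\ov j(j_\gamma-j)f,0),
\]
so $\|\ov JJ-1\|\le\theta-1$. On the sets \eqref{gen} with index different from $\gamma$ we have $\nu(\ov Jz)\le1$. On the two sets with index $\gamma$ the bounds are $1+(\theta-1)\theta$ and $\theta^2$, respectively. Thus $\|\ov J\|\le\theta^2$, and $(J,\ov J)$ is a $\delta$-solution for $\theta$ close to $1$.

For (4), note that the data whose map takes values in a member of $\mathcal Y$ are dense: perturb $j$ and multiply it by a number slightly less than $1$. Choose the family among these data. Suppose that $Y\in\mathcal Y$, that $A\subset\Gamma$ is finite, and that $j_\gamma(F_\gamma)\subset Y$ for $\gamma\in A$. If $P$ is a contractive projection of $X$ onto $Y$, then $PQ_X+\sum_{\gamma\in A}\pi_\gamma$ maps $C$ into $C$ and projects onto $Y+\sum_{\gamma\in A}H_\gamma$. These subspaces form the required family.
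\end{proof}

\subsection{Infinite tensor products}\label{tensor}

A \emph{pointed space} is a triple $(G,g,g^*)$, where $G$ is finite dimensional, $g\in G$, $g^*\in G^*$ and $\|g\|=\|g^*\|=g^*(g)=1$. For $b>0$ we call it \emph{$b$-flat} if $\|g+h\|\le1$ whenever $h\in\ker g^*$ and $\|h\|\le2b$.

\begin{lemma}\label{pointed}
There is a sequence of $b_k$-flat pointed spaces $(D_k,d_k,d_k^*)$ with the following property. Given a pointed space $(G,g,g^*)$ and $\theta>1$, there are an infinite set $I$ on which $(D_k,d_k,d_k^*,b_k)$ is constant, and an isomorphism $\Theta:G\to D_k$, $k\in I$, such that $\Theta g=d_k$, $d_k^*\Theta=g^*$ and $\|\Theta\|,\|\Theta^{-1}\|\le\theta$.
\end{lemma}

\begin{proof}
For $c>0$, the convex hull of $B_G$ and the two sets $\pm g+cB_{\ker g^*}$ lies between $B_G$ and $(1+c)B_G$. It is the unit ball of a norm for which $(G,g,g^*)$ is pointed and flat. So the flat norms are dense in the separable metric space of all norms on $\R^n$ that are pointed by the first unit vector and the first coordinate. Choose a countable dense set of flat norms for each $n\ge1$, and list every chosen space infinitely often.
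\end{proof}

Fix such a sequence. For a Banach space $Z$, let $Z_n=Z\otimes D_1\otimes\dots\otimes D_n$ carry the injective norm (see \cite{ryan}):
\[
\|z\|=\sup\{|(z^*\otimes\psi_1\otimes\dots\otimes\psi_n)(z)|:z^*\in B_{Z^*},\ \psi_k\in B_{D_k^*}\}.
\]
We identify $Z_n$ isometrically with a subspace of $Z_{n+1}$ by $z\mapsto z\otimes d_{n+1}$, and let $\T(Z)$ be the completion of the union of $Z=Z_0\subset Z_1\subset\cdots$. We put $W=\T(\R)$ and write $\one$ for the vector $1\in\R\subset W$.

An operator $T$ on $D_k$ acts on the factor $D_k$ of each $Z_n$ with $n\ge k$. This defines an operator $T^{(k)}$ on $\T(Z)$ with $\|T^{(k)}\|\le\|T\|$, and $T\mapsto T^{(k)}$ is linear and multiplicative. We write $P_k$ for the operator obtained from the projection $y\mapsto d_k^*(y)d_k$. Finally, for $a\in\T(Z)^*$ and $n\in\N$ we define
\[
a_{[n]}(y\otimes h_{n+1}\otimes\dots\otimes h_m)=a(y)\,d_1\otimes\dots\otimes d_n\otimes h_{n+1}\otimes\dots\otimes h_m\in W,
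\]
where $y\in Z_n$ and $h_k\in D_k$.

\begin{lemma}\label{tens}\leavevmode
\begin{enumerate}
\item $P_k\to1$ pointwise. The products $P_1\cdots P_n$ converge pointwise to a contractive projection $\Pi$ onto $Z$, whose kernel is the closed span of the ranges of the operators $1-P_k$.
\item $\|P_kz+b_k(1-P_k)z'\|\le\max\{\|z\|,\|z'\|\}$ for $z,z'\in\T(Z)$.
\item $a_{[n]}$ extends to an operator $\T(Z)\to W$ of norm at most $\|a\|$. It satisfies $a_{[n]}T^{(k)}=T^{(k)}a_{[n]}$ for $k>n$, and
\[
\|a_{[n]}z-a(z)\one\|\le2\|a\|\operatorname{dist}(z,Z_n).
\]
\item $\T(Z\oplus_\infty c_0)=\T(Z)\oplus_\infty c_0(W)$ isometrically. If $Z$ is a $\pi_1$-space, then so is $\T(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $P_k$ are commuting contractive projections, and $P_k$ is the identity on $Z_{k-1}$. On $Z_n$ we have $\Pi=P_1\cdots P_n$, which projects onto $Z$, and $1-\Pi=\sum_{k\le n}(1-P_k)P_1\cdots P_{k-1}$. Also $\Pi(1-P_k)=0$.

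(2) We may assume that $z,z'$ lie in the unit ball of some $Z_n$ with $n\ge k$. Apply contractive functionals to all the factors other than $D_k$. This sends $z,z'$ to vectors $y,y'\in B_{D_k}$. It sends $P_kz+b_k(1-P_k)z'$ to $d_k^*(y)d_k+h$, where $h=b_k(y'-d_k^*(y')d_k)$ lies in $\ker d_k^*$ and has norm at most $2b_k$. This vector is a convex combination of $d_k+h$ and $-d_k+h$, and both belong to $B_{D_k}$ by flatness.

(3) Applying contractive functionals to the factors $D_{n+1},\dots,D_m$ maps $Z_m$ contractively into $Z_n$. This gives the norm bound. The commutation is immediate on elementary tensors. The last estimate holds because $a_{[n]}z=a(z)\one$ for $z\in Z_n$.

(4) The injective tensor product with a finite dimensional space commutes with $\ell_\infty$-sums of two spaces and with $c_0$-sums, and the first assertion follows by density. If $P$ is a contractive projection of $Z$ onto a finite dimensional subspace $Y$, then the pointwise limit of $P_{n+1}\cdots P_m$ as $m\to\infty$, followed by $P\otimes1\otimes\dots\otimes1$, projects $\T(Z)$ contractively onto $Y\otimes D_1\otimes\dots\otimes D_n$. As $Y$ runs through a directed family with dense union in $Z$ and $n$ runs through $\N$, these subspaces form a directed family with dense union in $\T(Z)$.
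\end{proof}

\end{document}
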